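# Anomalous Jet Identification via Rest-Frame Rearrangement

Claude

*Autonomous unpublished manuscript*

**Abstract.** A technique is introduced that improves selections of anomalous jets without choosing a decay model. Whatever a narrow color-singlet resonance of spin at most $J$ decays into, the orientation of the decay in its rest frame follows a spherical polynomial of degree at most $2J$. Any selection can therefore be *rearranged* over orientations so that its efficiency for every such resonance is exactly unchanged and its background is minimal. The gain is strictly positive unless the selection already has a specific threshold form. The rearrangement can be learned by a sequence model from unlabeled data, and its optimal performance is identical at every contamination below 100%. Used alone, it provides an *Anomaly Score* of known signal efficiency. In a soft-gluon model of QCD jets, its rejection is within a boost-independent factor of the best supervised tagger, and an exactly mass-decorrelated version has a signal efficiency that tends to one with the boost. The results are analytic and concern contained decays at particle level. No simulation is reported.

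## 1 Introduction

New particles at the Large Hadron Collider (LHC) may be produced with a large boost and decay into a single jet. The possible decays are too numerous to be searched for one at a time, which has motivated methods that learn to identify anomalous jets directly from data [1].

Such a method should be sensitive to many decays, tolerate signal in its training set, and leave the background mass distribution under control. This paper obtains all three properties as theorems, using the rotational covariance of the decay. The method takes any existing selection as its input and returns one that is at least as good for all signals in a broad class simultaneously. The comparison with earlier methods is therefore made by proof, under the assumptions of Section 3, and the size of the gain on detector-level benchmarks is left undetermined. The approaches on which this work builds are reviewed below.

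### 1.1 Autoencoders and Sequence Models

Autoencoders flag jets that are poorly described by a model of the training data [2]. Kahn, Gonski, Ochoa, Williams and Brooijmans [3] used a *Variational Recurrent Neural Network* (VRNN) for this purpose, acting on constituents that are boosted to a common frame [4]. In simulation, their score performed consistently for contaminations from 0.01% to 50% and sculpted the jet mass less than the variable $D_2$. It raised a $0.5\sigma$ dijet excess to $4\sigma$ for two-prong signals and to $1.5\sigma$ for three-prong signals.

Normalized autoencoders have since tied such scores to a likelihood [5]. However, a region of low density depends on the choice of coordinates [6], and none of these scores guarantees an efficiency for an untested signal.

### 1.2 Weak Supervision

Weakly supervised searches train a classifier to separate a signal region from a background template [7]. A recent study with about $10^3$ substructure features reaches $5\sigma$ from an average initial significance of $0.53\sigma$ over six benchmark signals [8]. These classifiers learn from the signal itself, so their advantage disappears when too little of it is present. Their efficiency also depends on both the type and the amount of signal.

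### 1.3 Invariance Tests

The closest statistical result is that of Lehmann and Stein [9]: the most powerful test of invariance under a group ranks the alternative density on each orbit. Versions for compact groups are discussed in [10]. The spin-0 score below is this test, with the *signal* as the invariant hypothesis. The threshold form of the optimum is an instance of the generalized Neyman–Pearson lemma [11], and the linear program used to compute it is that of regression rank scores [12]. The cancellation of contamination is related to the mixture arguments of [13].

In jet physics, rest-frame observables [14], taggers trained on flat phase space [15], and networks trained on transformed events [16] have all been studied. The contribution here is to impose the efficiency for *all* decays and polarizations as an exact constraint, solve the resulting problem for an arbitrary initial selection, and determine its performance on contaminated data and at large boost.

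## 2 Rest-Frame Rearrangement

An event is described by an *orientation* $n$ and a *shape* $s$, which contains all other information. The uniform probability measure on the orientations allowed by the acceptance is denoted $\mu_s$. The background is arbitrary, provided that it has a density in $n$:

$$B(ds,dn)=B(ds)\,b_s(n)\,\mu_s(dn).$$

A *signal* is any distribution of the form

$$Q(ds,dn)=Q(ds)\,q_s(n)\,\mu_s(dn),\qquad q_s\in V,$$

where $V$ is a fixed finite-dimensional space of polynomials in $n$ that contains the constants. Section 3 shows that resonance decays have this form. The data follow $P=(1-f)B+fQ$, with conditional density $p_s(n)$. Both $Q$ and the contamination $0\le f<1$ are unknown.

A *selection* $\phi(s,n)\in[0,1]$ is the probability of keeping an event, and $B(\phi)$ and $Q(\phi)$ are its efficiencies. Let $\psi$ be a fixed reference selection, such as a cut on a classifier trained on separate events. A selection $\phi$ is a *rearrangement* of $\psi$ if

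$$\int(\psi-\phi)\,v\,d\mu_s=0\qquad\text{for all } v\in V \text{ and all } s.\tag{2.1}$$

Since $Q(ds)$ is unrestricted and $V$ is spanned by its nonnegative elements, this is equivalent to $Q(\phi)=Q(\psi)$ for every signal.

To find the best rearrangement, write $r_\pm=\max(\pm r,0)$. For every real $r$ and every selection $\phi$,

$$(\psi-\phi)\,r\;\le\; d_\psi(r)\equiv\psi\,r_++(1-\psi)\,r_-.\tag{2.2}$$

Equality holds exactly when $\phi=0$ for $r>0$ and $\phi=1$ for $r<0$.

**Lemma 1.** *Let $\nu$ be a $\sigma$-finite measure, $b\in L^1(\nu)$, and $H$ a linear subspace of $L^1(\nu)$. Among selections with $\int(\psi-\phi)h\,d\nu=0$ for all $h\in H$,*

$$\max_\phi\int(\psi-\phi)\,b\,d\nu=\inf_{h\in H}\int d_\psi(b-h)\,d\nu .$$

*Proof.* Equation (2.2) with $r=b-h$ shows that the left side is at most the right side. For the converse, the functional $F(r)=\inf_{h\in H}\int d_\psi(r-h)\,d\nu$ is sublinear and nonnegative on $L^1(\nu)$. The Hahn–Banach theorem gives a linear functional $T\le F$ with $T(b)=F(b)$.

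Since $T(r)\le\int d_\psi(r)\,d\nu$, it has the form $T(r)=\int\delta\,r\,d\nu$ with $\psi-1\le\delta\le\psi$. Since $F(\pm h)=0$, it vanishes on $H$. Thus $\phi=\psi-\delta$ is an allowed selection that attains $F(b)$. ∎

**Theorem 1.** *For every selection $\psi$, the following hold.*

*(i) There is a rearrangement with the smallest background efficiency $\beta$, given by*

$$B(\psi)-\beta=\int g(s)\,B(ds),\qquad g(s)=\inf_{h\in V}\int d_\psi(b_s-h)\,d\mu_s\;\ge 0.\tag{2.3}$$

*(ii) A rearrangement $\phi$ is optimal if and only if, for $B$-almost every $s$, there are $\xi\in\{0,1\}$ and $h\in V$, not both zero, such that*

$$\phi=1\ \text{ where }\ \xi b_s<h,\qquad \phi=0\ \text{ where }\ \xi b_s>h,\tag{2.4}$$

*up to $\mu_s$-null sets. In particular, $\beta<B(\psi)$ unless $\psi$ already has this form.*

*(iii) For every signal and every $f<1$, a rearrangement is optimal if and only if it minimizes the pass rate $P(\phi)$ in the contaminated data.*

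*Proof.* (i) Apply Lemma 1 with $\nu=B(ds)\mu_s(dn)$, taking for $H$ the functions $h_s(n)$ with $h_s\in V$ and integrable coefficients. The maximizer satisfies (2.1) for almost every $s$, and is set equal to $\psi$ for the remaining $s$.

The infimum can be moved inside the integral over $s$. To do so, choose near-minimizers measurably from a countable dense subset of $V$, replace them by zero where their coefficients exceed a bound, and send that bound to infinity. The cost at $h=0$ is at most 1, so dominated convergence applies.

(ii) By (2.2), no rearrangement gains more than $g(s)$ at any $s$. It is therefore optimal exactly when it gains $g(s)$ at almost every $s$. At fixed $s$, the convex function $h\mapsto\int d_\psi(b_s-h)\,d\mu_s$ differs by at most 1 from the positively homogeneous function $h\mapsto\int d_\psi(-h)\,d\mu_s$. There are two cases.

1. The homogeneous function is positive for all $h\ne0$. The convex function then diverges at infinity and has a minimizer $h$. The equality condition in (2.2) gives (2.4) with $\xi=1$.
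2. It vanishes at some $h\neq0$. The zeros of $h$ form a null set, so $\psi=\mathbf 1\{h>0\}$ almost everywhere. Equation (2.1) with $v=h$ then reads $\int|\psi-\phi||h|\,d\mu_s=0$. Hence $\phi=\psi$, which is (2.4) with $\xi=0$, and $g(s)=0$ by Lemma 1.

Conversely, (2.4) with $\xi=1$ gives equality in (2.2), and so attains $g(s)$. With $\xi=0$, the argument of the second case shows that $\phi$ has no rearrangement other than itself.

(iii) Every rearrangement satisfies

$$P(\phi)=(1-f)\,B(\phi)+f\,Q(\psi),\tag{2.5}$$

and the last term does not depend on $\phi$. ∎

In practice the density $p_s$ must be learned, and only finitely many orientations can be examined. Algorithm 1 does this while keeping the signal efficiency exact. It uses a positive function $w(s,n)$, for example the output of a recurrent network that reads the constituent sequence.

> **Algorithm 1: Rearrangement**
>
> 1. Given an event $(s,n)$, draw $M-1$ independent orientations from $\mu_s$.
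> 2. Insert $n$ at a uniformly random position $I$, giving a list $n_1,\dots,n_M$.
> 3. Evaluate $w_i=w(s,n_i)$ and $\psi_i=\psi(s,n_i)$.
> 4. Minimize $\sum_i w_i\phi_i$ over $\phi_i\in[0,1]$, subject to $\sum_i(\psi_i-\phi_i)\,v(n_i)=0$ for each $v$ in a basis of $V$. Resolve ties without using $I$.
> 5. Keep the event with probability $\phi_I$.

The resulting selection is denoted $\phi_w$. The network is trained on unlabeled data to locate the real event in the list, using the contrastive loss [17]

$$\mathcal L(w)=-\mathbb E\,\log\frac{w_I}{\sum_i w_i}.$$

Given the list, the probability that $I=i$ is $\pi_i=p_s(n_i)/\sum_jp_s(n_j)$. With $\pi^w_i=w_i/\sum_jw_j$, the excess loss is therefore

$$\Delta=\mathcal L(w)-\mathcal L(p)=\mathbb E\,D_{KL}(\pi\|\pi^w)\ge0 .$$

**Theorem 2.** *For every $M$, the following hold.*

*(i) For every network $w$ and every signal, $Q(\phi_w)=Q(\psi)$.*

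*(ii) The background efficiency $\beta_M=B(\phi_p)$ does not depend on $f$ or $Q$. It satisfies $\beta\le\beta_M\le B(\psi)$, and $\beta_M\to\beta$ as $M\to\infty$.*

*(iii) For every network $w$,*

$$B(\phi_w)\le\beta_M+\frac{4}{1-f}\Big(\sqrt{P(\phi_p)\,\Delta}+\Delta\Big).$$

*Proof.* Consider events with conditional density $l_s$. Given $s$, the list and the index have density $l_s(n_I)/M$ with respect to $\mu_s^{\otimes M}$ and counting measure. The pass probability at this $s$ is thus

$$\int\frac1M\sum_i l_s(n_i)\,\phi_i\;d\mu_s^{\otimes M}.\tag{2.6}$$

(i) For a signal, $l_s\in V$. The constraint in step 4 then replaces $\phi_i$ by $\psi_i$ in (2.6), which becomes $\int l_s\psi\,d\mu_s$.

(ii) By (2.6), the choices $w=p$ and $w=b$ minimize $P(\phi)$ and $B(\phi)$, respectively, among all rules obeying the constraint in step 4. Equation (2.5) then gives $\beta_M=B(\phi_b)$, which involves no signal. The choice $\phi_i=\psi_i$ is allowed, so $\beta_M\le B(\psi)$. By (i), $\phi_p$ is a rearrangement, so $\beta_M\ge\beta$.

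Lemma 1, applied to the $M$ points, expresses $B(\psi)-\beta_M$ as the expectation of

$$\inf_{h\in V}\frac1M\sum_i d_{\psi_i}\big(b_s(n_i)-h(n_i)\big)\ge 0,$$

with independent $n_i\sim\mu_s$. By the law of large numbers and convexity, the average converges almost surely, uniformly on compact sets of $h$. In the first case of Theorem 1(ii) the limit diverges at infinity, so the infima converge to $g(s)$. In the second case $g(s)=0$. Fatou's lemma and (2.3) now give $\limsup_M\beta_M\le\beta$.

(iii) For lists built from data, $P(\phi)=\mathbb E\sum_i\pi_i\phi_i$. Define $P^w(\phi)=\mathbb E\sum_i\pi^w_i\phi_i$. The triangle inequality in $L^2$, followed by the bound of the squared Hellinger distance by the KL-Divergence, gives

$$\Big|\sqrt{P(\phi)}-\sqrt{P^w(\phi)}\Big|\le\Big[\mathbb E\sum_i\big(\sqrt{\pi_i}-\sqrt{\pi_i^w}\big)^2\Big]^{1/2}\le\sqrt\Delta .$$

Step 4 ensures that $P^w(\phi_w)\le P^w(\phi_p)$. Hence $\sqrt{P(\phi_w)}\le\sqrt{P(\phi_p)}+2\sqrt\Delta$. Squaring and using (2.5) proves the claim. ∎

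No minimum amount of signal is needed for training. Moreover, (2.5) gives

$$P(\psi)-P(\phi_w)=(1-f)\,[B(\psi)-B(\phi_w)].$$

Whether a trained network has improved on $\psi$ can therefore be measured by counting held-out events, without labels.

A stand-alone selection is obtained by taking $\psi$ to be a constant $u$. Its efficiency is exactly $u$ for every signal, and its optimal background efficiency is denoted $\beta(u)$. When $V$ contains only the constants, these selections are the cuts at $1-u$ on a single variable,

$$\text{Anomaly Score}=\mu_s\{n':p_s(n')>p_s(n)\},$$

with ties broken at random. This score is uniformly distributed for every such signal. Any other selection that guarantees an efficiency of at least $u$ must have $\int\phi\,d\mu_s\ge u$ for all $s$. It can then be scaled down to a rearrangement of $u$, so it cannot have a background efficiency below $\beta(u)$.

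## 3 Signal Class and Pre-Processing

The signals considered are narrow color-singlet resonances of spin at most $J$, whose decay factorizes from their production. The jet is assumed to consist of all the decay products and nothing else, with momenta measured exactly. The mass, polarization, production mechanism and number of prongs are arbitrary, as are cascade decays, final-state radiation and hadronization. Departures from these assumptions are treated in Section 4.3.

### 3.1 Jet Alignment

Each jet is boosted along the beam to zero rapidity, and then along its own axis to rest. Its constituents are rotated to a standard position, defined for instance by the most energetic ones. If several rotations qualify, one is chosen at random.

The shape $s$ consists of this standard configuration, the jet four-momentum and the rest of the event. The orientation $n\in S^2$ is the direction of flight as seen from the standard configuration. As in [3], the azimuth about the jet axis is discarded.

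For a massless constituent with rest-frame direction $\hat k_i$, define

$$t_i=\tfrac12\,(1+n\cdot\hat k_i).$$

This variable is uniform on $[0,1]$ when $n$ is uniform on the sphere. Boosting along $n$ with rapidity $y$ gives an opening angle with $\tan^2(\theta_i/2)=e^{-2y}(1-t_i)/t_i$. All constituents therefore lie in a cone of radius $R$ exactly when

$$t_{\min}\equiv\min_it_i>\rho,\qquad\rho=\frac1{1+e^{2y}\tan^2(R/2)}\simeq\frac{m^2}{p_T^2R^2}.\tag{3.1}$$

This condition defines the acceptance, and all efficiencies refer to accepted jets.

### 3.2 Decay Orientation

Consider a resonance of spin $j\le J$ with production density matrix $\Sigma$, which may depend on the rest of the event. Let $\Gamma$ be the decay matrix of the standard configuration, summed over unobserved spins. Phase space is rotation invariant, so at fixed $s$ the configuration rotated by $U$ has a density proportional to [18]

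$$\mathrm{Tr}\big[\Sigma\,D^j(U)\,\Gamma\,D^j(U)^\dagger\big].$$

By the Clebsch–Gordan series, this is a linear combination of the Wigner functions $D^\ell_{ab}(U)$ with $\ell\le2j$. Averaging over the azimuth about the direction of flight leaves the terms with $a=0$, which are spherical harmonics of $n$. Restricting to the acceptance only changes the normalization at each $s$.

Every such resonance is therefore a signal in the sense of Section 2, with

$$V=V_J=\mathrm{span}\{Y_{\ell m}:\ell\le2J\},\qquad\kappa\equiv\dim V_J=(2J+1)^2 .$$

Algorithm 1 has one constraint for scalars and nine for spins up to one, regardless of the number of constituents. If $\psi$ or the acceptance depends on the azimuth, $n$ is replaced by $U$ and $V$ by the span of the $D^\ell_{ab}$ with $\ell\le 2J$. Theorems 1 and 2 are unchanged.

## 4 Results

Theorems 1 and 2 apply to the VRNN selection of [3], and equally to selections derived from [5, 7, 8]. Each is replaced by one with the same efficiency for every signal of Section 3 and no more background. The size of the attainable rejection is examined first for single jets, and the consequences for a dijet search are given afterward.

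### 4.1 Jet Level Performance

The two-parton case can be solved in closed form. Let $c$ be the absolute cosine of the rest-frame decay angle. Under $\mu_s$ it is uniform on $[0,c_0]$, with $c_0=1-2\rho$. In the soft approximation, the background density is proportional to $1/(1-c^2)$. For $J=0$, the optimal stand-alone selection is $c<uc_0$.

For $J=1$, the constraints on a selection that depends only on $c$ reduce to its moments against $1$ and $c^2$. They are satisfied by the window $c_-<c<c_+$, where

$$c_\pm=c_0\left(\sqrt{\frac{1-u^2/4}{3}}\pm\frac u2\right).$$

The background density is convex in $c^2$, so its chord through $c_\pm^2$ serves as $h$ in (2.4). The window is therefore optimal, with

$$\beta(u)=\frac{\operatorname{artanh}c_+-\operatorname{artanh}c_-}{\operatorname{artanh}c_0}.$$

Its efficiency is $u$ for longitudinal and transverse vector bosons alike.

For jets with more constituents, the rejection comes from color flow. A QCD jet radiates at wide angles, which in the rest frame produces constituents close to the direction $-n$. Vetoing such radiation is a familiar way to tag color singlets [19]. The next lemma shows that this can be done with exactly model-independent efficiency.

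**Lemma 2.** *Let $0<u<1$ and $\gamma=\min(1-u,\tfrac12)/\kappa$, and let $N$ be the number of constituents. For any background,*

$$\beta(u)\le B\big(t_{\min}>\gamma/N\big).$$

*Proof.* It suffices to construct a rearrangement of $u$ that vanishes on $E=\{n:t_{\min}\le\gamma/N\}$. If $\rho\ge\gamma/N$, no accepted orientation lies in $E$, and $\phi=u$ will do. Otherwise the acceptance $A$ contains $E^c$.

Let $\mu$ be the uniform probability measure on the whole sphere, and $\|\cdot\|$ its $L^2$ norm. The set $E$ is a union of $N$ caps, so $\mu(E)\le\gamma$. The addition theorem for spherical harmonics gives $\sup|v|^2\le\kappa\|v\|^2$ on $V_J$, and hence

$$\int_{E^c}v^2\,d\mu\ge(1-\gamma\kappa)\|v\|^2 .$$

There is consequently a unique $z\in V_J$ with

$$\int_{E^c}z\,v\,d\mu=\int_{E\cap A}v\,d\mu\qquad\text{for all }v\in V_J.$$

Taking $v=z$ yields $(1-\gamma\kappa)\|z\|^2\le\gamma\sqrt\kappa\,\|z\|$, so that $\sup|z|\le\gamma\kappa/(1-\gamma\kappa)$.

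Set $\phi=u(1+z)\mathbf 1_{E^c}$. This is nonnegative because $\gamma\kappa\le\frac12$, and at most 1 because $\gamma\kappa\le1-u$. By the definition of $z$, it satisfies (2.1). ∎

To evaluate this bound, the background at fixed jet mass is described by the independent soft-emission approximation for a single parton flavor [20]. The model consists of two assumptions:

- The boost only moves the edge of the acceptance. The background is a fixed measure $\sigma$ on rest-frame configurations, restricted to $t_{\min}>\rho$ and divided by a normalization $Z(\rho)$.
- For some $\tau<\frac12$, the values $t_i\le\tau$ form a Poisson process on $(\rho,\tau]$ with intensity $a(t)\,dt/t$, where $a(t)\le\bar a$. This process is independent of the remaining constituents, called the *core*, whose number $N_0\geq 1$ has finite moments.

With the convention $\sigma(t_{\min}>\tau)=1$, the probability of no emission below $\tau$ is $1/Z(\rho)$, so

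$$Z(\rho)=\exp\int_\rho^\tau a(t)\,\frac{dt}{t}.$$

For a fixed coupling and a fixed range of rest-frame gluon energies, $a$ is a constant and $Z=(\tau/\rho)^a$.

Mass decorrelation is imposed by letting the working point depend on $m$ and $p_T$, as in [21]. At each $(m,p_T)$, mixing rearrangements shows that $\beta(u)$ is convex. It tends to 0 as $u\to0$ because $\beta(u)\le u$, and to 1 as $u\to1$ because the background has a density. It is thus continuous, and for any $0<\epsilon<1$ there is a largest $u_\epsilon(m,p_T)$ with $\beta(u_\epsilon)=\epsilon$. This choice makes the background efficiency *exactly* constant in $m$ and $p_T$. The function $u_\epsilon$ must be calibrated on background, but the signal efficiency equals the chosen $u$ even if that calibration is imperfect.

**Theorem 3.** *In the model above, fix $0<u<1$ and $\lambda>1$, and let $C=\sum_{k\ge0}\lambda^{-k}\,\mathbb E(N_0+k)^{\lambda\bar a}<\infty$.*

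*(i) The stand-alone selection has $\beta(u)\le C\gamma^{-\lambda\bar a}/Z(\rho)$.*

*(ii) Let a signal have, before acceptance, a boost-independent rest-frame distribution $Q$ with a density relative to $\sigma$. There is a constant $C_Q>0$ such that, for all small $\rho$, every selection with efficiency at least $u$ for this signal has background efficiency at least $C_Q/Z(\rho)$.*

*(iii) The exactly decorrelated selection loses a fraction*

$$1-u_\epsilon\le\kappa\left(\frac{C}{\epsilon\,Z(\rho)}\right)^{1/(\lambda\bar a)}$$

*of every signal, whenever the right side is at most $\frac12$.*

*Proof.* (i) Condition on $N_0$. For $k$ emissions below $\tau$, the intensity integrated over $t>\gamma/(N_0+k)$ is at most $x_k=\bar a\ln[(N_0+k)/\gamma]$. The probability that there are exactly $k$ emissions, all above this value, is therefore at most $Z^{-1}x_k^k/k!$. Since

$$\frac{x_k^k}{k!}\le\lambda^{-k}e^{\lambda x_k}=\lambda^{-k}\Big(\frac{N_0+k}{\gamma}\Big)^{\lambda\bar a},$$

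summing over $k$, averaging over $N_0$ and applying Lemma 2 proves the bound.

(ii) Let $r=dQ/d\sigma$, and choose $K$ with $Q(r>K)\le u/4$. For small $\rho$, the acceptance $A$ has $Q(A)\ge\frac12$. A selection with efficiency at least $u$ then obeys

$$\frac u2\le Q(\phi\mathbf 1_A)\le K\,\sigma(\phi\mathbf 1_A)+\frac u4 .$$

Its background efficiency $\sigma(\phi\mathbf 1_A)/Z$ is thus at least $u/(4KZ)$.

(iii) Apply (i) with $1-u$ equal to the stated right side. This gives $\beta(u)\le\epsilon$, and hence $u_\epsilon\ge u$. ∎

Part (ii) includes the Neyman–Pearson tagger for the true signal. A single unsupervised selection therefore captures the entire growth of the supervised rejection with the boost, for all of these signals at once. For constant $a$, part (iii) gives

$$1-u_\epsilon=O\big((m/p_TR)^{2/\lambda}\big)\qquad\text{for every }\lambda>1.$$

The constants have not been optimized and $C_Q$ depends on the signal, so these bounds are informative only at large boost.

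The same model allows a direct comparison with the VRNN. The alignment of [3] boosts each jet to $E/m=4$ and removes constituents with $\Delta R>1$. An opening angle never exceeds $\Delta R$, so by (3.1) every constituent with $t<0.05$ is removed. For $\tau\le0.05$, and with soft recoil neglected, the VRNN sees only the core. Its background efficiency $\epsilon_0$ at a given cut is then independent of the boost.

Consider any working point of the VRNN with $\epsilon_0>0$ and a signal efficiency below some $u<1$. The stand-alone selection keeps more signal, and its background is smaller by a factor of at least

$$\epsilon_0\,\gamma^{\lambda\bar a}\,Z(\rho)/C .$$

For constant $a$, this factor grows without bound as $(p_TR/m)^{2a}$.

### 4.2 Event Level Performance

For a process such as $Z'\to XY\to JJ$, both jets are resonances and the orientation is a pair $(n_1,n_2)$. The decay rate is the trace of a joint production matrix with the tensor product of two rotated decay matrices. By Section 3.2, the signal density lies in $V_J\otimes V_J$, even when the two spins are entangled. Theorems 1 and 2 thus apply to any event selection, including the cut on the larger of two jet scores used in [3].

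The dijet mass, jet masses and transverse momenta all belong to $s$, and the optimization is performed separately at each $s$. In every bin of these variables, the signal yield $N_S$ is unchanged and the background yield $N_B$ does not increase. It strictly decreases in each bin where $\psi$ fails to have the form (2.4).

Both the significance $N_S/\sqrt{N_B+(\delta N_B)^2}$, for a relative uncertainty $\delta$, and the Asimov significance used in [8] decrease with $N_B$. The optimal rearrangement therefore matches or improves them in every bin, for every signal and at every contamination.

If the original background shape is preferred, a suitable fraction of the rejected events can be restored in each bin. This reproduces the background spectrum of $\psi$ exactly, with at least as much signal.

For the stand-alone selection, dividing an upper limit on the selected signal yield by $u$ gives a limit on the accepted yield. This limit is valid for all decays and polarizations in the class.

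### 4.3 Detector Response and Extra Radiation

Real jets are smeared, lose particles and collect unrelated radiation. If this response is known and the observed signals have densities relative to a common $\sigma$-finite measure, Lemma 1 applies with $H$ equal to their span. An optimal selection with the same signal efficiencies as $\psi$ still exists, and (2.5) still makes it independent of the contamination. However, the problem no longer separates over shapes. Algorithm 1 is then not exact, and the gain may be smaller or vanish.

If the response is not modeled, suppose that the true signal $Q'$ is within total variation distance $\eta$ of a signal $Q$ in the class. This holds, for example, when a fraction $\eta$ of the jets is altered arbitrarily. Then $|Q'(\phi)-Q(\phi)|\le\eta$ for every selection. The stand-alone efficiency is thus within $\eta$ of $u$, and any two rearrangements of $\psi$ differ in efficiency by at most $2\eta$.

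Let $\phi'$ be the rearrangement that minimizes the pass rate in data contaminated by $Q'$. Comparing its pass rate with that of an optimal rearrangement gives

$$B(\phi')\le\beta+\frac{2f\eta}{1-f}.$$

No estimate of $\eta$ for a real detector is made here.

## 5 Conclusion

Rotational covariance restricts the decay of a resonance enough to determine the efficiency of a jet selection without specifying that decay. For contained color-singlet decays of bounded spin, every selection has an optimal rearrangement with identical signal efficiency and no more background. The improvement is strict outside one explicit family of selections.

The rearrangement can be learned from unlabeled data, and its signal efficiency is exact for any network. The stability against contamination observed for the VRNN becomes an identity for all contaminations below 100%. In the soft-gluon model, the stand-alone selection matches the boost dependence of supervised taggers. It also admits exact mass decorrelation, with a signal loss that vanishes at large boost.

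The main open task is to measure the gain with a realistic detector, pile-up and initial-state radiation. Colored resonances and decays with invisible particles lie outside the signal class and would require further work.

## References

[1] O. Amram, M. Letizia and M. Kuusela, arXiv:2605.31103.

[2] T. Heimel, G. Kasieczka, T. Plehn and J. M. Thompson, arXiv:1808.08979; M. Farina, Y. Nakai and D. Shih, arXiv:1808.08992.

[3] A. Kahn, J. Gonski, I. Ochoa, D. Williams and G. Brooijmans, *Anomalous Jet Identification via Sequence Modeling*, JINST 16 (2021) P08012, arXiv:2105.09274.

[4] T. S. Roy and A. H. Vijay, arXiv:1903.02032.

[5] B. M. Dillon et al., arXiv:2206.14225; R. Das, J. Ostertag-Henning, T. Plehn and L. Vogel, arXiv:2608.19317.

[6] G. Kasieczka et al., arXiv:2209.06225.

[7] J. H. Collins, K. Howe and B. Nachman, arXiv:1805.02664; A. Hallin et al., arXiv:2109.00546.

[8] R. Das et al., *Kitchen Sink Anomaly Detection*, arXiv:2604.20965.

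[9] E. L. Lehmann and C. Stein, Ann. Math. Statist. 20 (1949) 28.

[10] K. Chiu and B. Bloem-Reddy, arXiv:2307.15834; N. W. Koning, arXiv:2310.01153.

[11] G. B. Dantzig and A. Wald, Ann. Math. Statist. 22 (1951) 87.

[12] R. Koenker and G. Bassett, Econometrica 46 (1978) 33; C. Gutenbrunner and J. Jurečková, Ann. Statist. 20 (1992) 305.

[13] G. Blanchard, G. Lee and C. Scott, J. Mach. Learn. Res. 11 (2010) 2973; E. M. Metodiev, B. Nachman and J. Thaler, arXiv:1708.02949.

[14] C. Chen, arXiv:1112.2567; J. S. Conway, R. Bhaskar, R. D. Erbacher and J. Pilot, arXiv:1606.06859.

[15] J. A. Aguilar-Saavedra, J. H. Collins and R. K. Mishra, arXiv:1709.01087.

[16] R. Tombs and C. G. Lester, arXiv:2111.05442; B. M. Dillon et al., arXiv:2301.04660.

[17] A. van den Oord, Y. Li and O. Vinyals, arXiv:1807.03748.

[18] M. Jacob and G. C. Wick, Annals Phys. 7 (1959) 404.

[19] J. Gallicchio and M. D. Schwartz, arXiv:1001.5027; G. P. Salam, L. Schunk and G. Soyez, arXiv:1612.03917.

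[20] F. A. Dreyer, G. P. Salam and G. Soyez, arXiv:1807.04758.

[21] J. Dolen, P. Harris, S. Marzani, S. Rappoccio and N. Tran, arXiv:1603.00027; P. Chakravarti, L. Kania, O. Behnke, M. Kuusela and L. Wasserman, arXiv:2409.06399.
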